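\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\biex}{biex}

\title[A short proof for minimum $H$-decompositions]{A short proof of the
sharp error term for minimum $H$-decompositions of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $H$ be a graph of chromatic number $r\ge3$, and let $\phi_H(n)$ be the
  least number of parts that always suffices to split the edges of an
  $n$-vertex graph into copies of~$H$ and single edges. Allen, B\"ottcher and
  Person proved that $\phi_H(n)=\ex(n,K_r)+\Theta\big(\biex(n,H)\big)$, where
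  $\biex(n,H)$ is the Tur\'an number of the decomposition family of~$H$. We
  give a short proof which does not rely on the regularity lemma. An
  induction on~$n$, combined with Erd\H{o}s--Simonovits stability, shows that
  extremal graphs are nearly $(r-1)$-partite, and a single maximal packing
  then yields the error term.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$H$-decomposition} of a graph~$G$ is a partition of $E(G)$ in which
each part is a single edge or the edge set of a copy of~$H$. Write
$\phi_H(G)$ for the fewest parts in such a partition, and $\phi_H(n)$ for the
maximum of $\phi_H(G)$ over all $n$-vertex graphs. As usual, $\ex(n,\cF)$ is
the largest number of edges in an $n$-vertex graph containing no member
of~$\cF$.

The subject begins with the theorem of Erd\H{o}s, Goodman and
P\'osa~\cite{EGP} that $\phi_{K_3}(n)=\ex(n,K_3)$. Bollob\'as~\cite{Bol}
proved the corresponding statement for all larger cliques. For general~$H$,
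Pikhurko and Sousa~\cite{PS} used the regularity lemma to obtain the
asymptotics.

\begin{theorem}[Pikhurko and Sousa~\cite{PS}]\label{thm:PS}
  Every graph~$H$ with $\chi(H)=r\ge3$ satisfies
  $\phi_H(n)=\ex(n,K_r)+o(n^2)$.
\end{theorem}

They conjectured that in fact $\phi_H(n)=\ex(n,H)$ for large~$n$. \"Ozkahya
and Person~\cite{OP} confirmed this when $H$ is edge-critical, that is, when
deleting some edge lowers its chromatic number.

Allen, B\"ottcher and Person~\cite{ABP} then found the order of the error
term for every~$H$. The \emph{decomposition family} $\cF_H$ consists of the
subgraphs of~$H$ induced by two classes of a proper $\chi(H)$-colouring, and
$\biex(n,H):=\ex(n,\cF_H)$.

\begin{theorem}[Allen, B\"ottcher and Person~\cite{ABP}]\label{thm:biex}
  Let $\chi(H)=r\ge3$. There are $c,C>0$, depending only on~$H$, such that
  for all sufficiently large~$n$,
  \[
    \ex(n,K_r)+c\cdot\biex(n,H)\le\phi_H(n)\le\ex(n,K_r)+C\cdot\biex(n,H)\,.
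  \]
\end{theorem}

We give a simpler proof of Theorem~\ref{thm:biex}. As in~\cite{OP,ABP}, we
first find a nearly $(r-1)$-partite structure and then pack copies of~$H$
into it. Both stages become shorter.

For the first stage, \cite{ABP} quotes a stability lemma for~$\phi_H$
from~\cite{OP}, which is built on the work of Pikhurko and Sousa. We replace
this chain of results by one induction (Lemma~\ref{lem:cost}), which also
reproves Theorem~\ref{thm:PS}. In the second stage, \cite{ABP} passes to a
subgraph of large minimum degree and runs two deletion processes, steering
the first so that no vertex loses too many edges. We need no minimum degree
condition, and we take one arbitrary maximal packing of suitable copies
of~$H$. Apart from Tur\'an's theorem, the only results we quote are the
Erd\H{o}s--Simonovits stability theorem and, when $H$ is a triangle, the
theorem of Erd\H{o}s, Goodman and P\'osa.

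\section{Outline of the proof and auxiliary lemmas}

From now on $H$ is fixed with $\chi(H)=r\ge3$, and we put
\[
  k:=r-1,\qquad h:=v(H),\qquad \ell:=e(H),\qquad t(n):=\ex(n,K_r)\,.
\]
By Tur\'an's theorem, $t(n)=\frac{k-1}{2k}n^2-O(1)$ is the number of edges of
the balanced complete $k$-partite graph $T_k(n)$.

For the lower bound we use the construction of~\cite{ABP}, taking care that
the inserted graph is bipartite. Start with an $\cF_H$-free graph with $n$
vertices and $\biex(n,H)$ edges. Keep a bipartite subgraph with at least half
of the edges, and restrict it to a random set of $\lceil n/k\rceil$ vertices.
For $n\ge2k$, some outcome~$R$ has at least $\biex(n,H)/(4k^2)$ edges. Form
$G$ by placing $R$ in a largest class of $T_k(n)$. The two sides of~$R$ and
the other $k-1$ classes properly $r$-colour~$G$, so a copy of~$H$ in~$G$
would give a member of~$\cF_H$ in~$R$. Thus $G$ is $H$-free, and
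$\phi_H(G)=e(G)\ge t(n)+\biex(n,H)/(4k^2)$.

For the upper bound, suppose first that $\ell=3$. Then $H$ is a triangle,
possibly with isolated vertices, and $\phi_H(n)=t(n)$ for $n\ge h$
by~\cite{EGP}. All other graphs are covered by the following statement.

\begin{theorem}\label{thm:main}
  If $\ell\ge4$, then there is $C=C(H)$ such that for all sufficiently
  large~$n$, every $n$-vertex graph~$G$ with $\phi_H(G)\ge t(n)$ can be made
  $k$-partite by deleting at most $C\cdot\biex(n,H)$ edges.
\end{theorem}

Indeed, such a graph satisfies $\phi_H(G)\le e(G)\le t(n)+C\cdot\biex(n,H)$,
which proves Theorem~\ref{thm:biex}. We also recover the stronger form of the
upper bound in \cite[Theorem~4]{ABP}, namely that
$e(G)\ge t(n)+(C+1)\biex(n,H)$ implies $\phi_H(G)\le t(n)$. For if
$\phi_H(G)>t(n)$, then the inequalities above force $\biex(n,H)>0$ and hence
$e(G)<t(n)+(C+1)\biex(n,H)$.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, along the
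following lines. We show that Theorem~\ref{thm:PS} remains true if each copy
of~$H$ is charged $3/2$ instead of~$1$. A graph with $\phi_H(G)\ge t(n)$
therefore has only $o(n^2)$ edge-disjoint copies of~$H$, and the classical
stability theorem gives a partition into $k$ classes with $m=o(n^2)$ edges
inside the classes. The hypothesis also limits any packing to $m/(\ell-1)$
copies. On the other hand, we bound~$m$ by $\ell-2$ times the size of a
certain maximal packing, up to a small multiple of~$m$ and a term
$O\big(\biex(n,H)\big)$. Comparing the two bounds gives the theorem.

\subsection{Notation}

We write $\deg_G(v,S)$ for the number of neighbours of~$v$ in~$S$, and
$e_G(A,B)$ for the number of edges between disjoint sets $A$ and~$B$. An
\emph{ordered $k$-clique} is a $k$-tuple of pairwise adjacent vertices. A
\emph{packing} is a family of edge-disjoint copies of~$H$, and $\nu(G)$ is
the largest size of a packing in~$G$. Thus
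\[
  \phi_H(G)=e(G)-(\ell-1)\nu(G)\,.
\]
A \emph{colour class} of~$H$ is a class of some proper $r$-colouring. In such
a colouring any two classes are joined by an edge. Given a colour class~$I$
and a set $A\subseteq V(G)$, an \emph{$(I,A)$-copy} is a copy of~$H$ in~$G$
in which the vertices of~$I$ lie in~$A$ and all other vertices lie
outside~$A$.

\subsection{Auxiliary lemmas}

We use the stability theorem in the following form.

\begin{theorem}[Erd\H{o}s~\cite{Erd68}, Simonovits~\cite{Sim}]\label{thm:ES}
  For every $\gamma>0$ there is $\delta>0$ such that for all sufficiently
  large~$n$, every $H$-free $n$-vertex graph with at least $t(n)-\delta n^2$
  edges can be made $k$-partite by deleting at most $\gamma n^2$ edges.
\end{theorem}

Our first lemma serves in both stages. It is a version of Erd\H{o}s's theorem
on complete partite subhypergraphs~\cite{Erd64}, with the standard convexity
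proof. A similar statement appears within the proof of \cite[Lemma~7]{ABP}.

\begin{lemma}\label{lem:embed}
  For every $\eps>0$ and every colour class~$I$ there is $K\ge0$, with $K=0$
  if $|I|=1$, such that the following holds for all sufficiently large~$n$.
  If an $n$-vertex graph~$G$ has no $(I,A)$-copy, then for at most $K$
  vertices $v\in A$ does $N(v)\setminus A$ contain $\eps n^k$ or more ordered
  $k$-cliques.
\end{lemma}

\begin{proof}
  Let $A'$ be the set of these vertices, and assume $A'\ne\emptyset$. Let
  $\cE$ be the set of ordered $r$-cliques whose first vertex is in~$A'$ and
  whose other vertices are outside~$A$. It has density at least~$\eps$ in
  $A'\times V(G)^k$. Take a proper colouring of~$H$ with classes
  $I_0=I,I_1,\dots,I_k$. Map each vertex of~$I$ to a random vertex of~$A'$
  and each other vertex of~$H$ to a random vertex of~$G$, uniformly and
  independently, and call this map~$f$. Then
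  \[
    \Pr\big[f(I_0)\times\dots\times f(I_k)\subseteq\cE\big]
    \ge q:=\eps^{|I_0|\cdots|I_k|}\,.
  \]
  To see this, start with one random point in each coordinate, and for
  $i=0,\dots,k$ in turn replace the point in coordinate~$i$ by $|I_i|$
  independent points. Conditionally on the other coordinates, this raises the
  probability of success to the power~$|I_i|$, and Jensen's inequality
  applies.

  If the event above holds, then $f$ sends vertices of different classes to
  adjacent vertices. As there is no $(I,A)$-copy, $f$ must identify two
  vertices of one class. Hence $q\le\binom{|I|}{2}/|A'|+h^2/n$. For
  $n\ge2h^2/q$ this gives $|A'|\le K:=|I|(|I|-1)/q$.
\end{proof}

We shall apply Lemma~\ref{lem:embed} to two colour classes. The dichotomy
in~(b) refines \cite[Fact~8]{ABP}.

\begin{fact}\label{fact:classes}
  Let $\ell\ge4$.
  \begin{enumerate}[label={\rm(\alph*)}]
    \item Some colour class~$I$ meets at least three edges of~$H$.
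    \item Some colour class~$J$ satisfies $e(H-J)\ge2$ and has the property
      that $|J|=1$ or $\biex(n,H)\ge n-1$ for all~$n$.
  \end{enumerate}
\end{fact}

\begin{proof}
  (a) In a proper $r$-colouring a class meets $2\ell/r$ edges on average.
  This exceeds~$2$, because $\ell\ge\max\big(4,\binom r2\big)$.

  (b) If every member of~$\cF_H$ has no vertex meeting all of its edges, then
  stars are $\cF_H$-free and each member has at least two edges, so any
  colour class will do. Otherwise let $w$ meet all edges of some
  $F\in\cF_H$. Then $V(F)\setminus\{w\}$ is independent, so $\{w\}$ is a
  colour class. We take $J=\{w\}$ unless $H-w$ has just one edge~$uv$. In
  that case $uvw$ is the only cycle of~$H$, and $H-u$ is a forest with
  $\ell-2\ge2$ edges, so we take $J=\{u\}$.
\end{proof}

The next lemma is the main new ingredient. Inequalities of this kind are
known for cliques; see Gy\H{o}ri and Tuza~\cite{GT}, and Balogh and
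Wigal~\cite{BW}. The proof adapts the classical induction of~\cite{EGP,Bol},
in which one covers the edges at a vertex of minimum degree. We remove a
bounded \emph{set} of vertices of smallest degree, which has room for a whole
colour class of~$H$.

\begin{lemma}\label{lem:cost}
  If $\ell\ge4$, then every $n$-vertex graph~$G$ satisfies
  \[
    \phi_H(G)+\tfrac12\nu(G)\le t(n)+o(n^2)\,.
  \]
\end{lemma}

\begin{proof}
  The left-hand side, which we call $\psi(G)$, is the least cost of an
  $H$-decomposition when a single edge costs~$1$ and a copy of~$H$
  costs~$3/2$. Let $\psi(n)$ be its maximum over $n$-vertex graphs. Fix
  $\eps>0$, take $I$ from Fact~\ref{fact:classes}(a), let $K$ be given by
  Lemma~\ref{lem:embed} for $\eps^k/2$ and~$I$, and fix an integer
  $a>K/\eps$.

  Let $G$ have $n$ vertices, with $n$ large. Let $A$ consist of $a$ vertices
  of smallest degree and put $B:=V(G)\setminus A$. Choose $d$ so that all
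  degrees in~$A$ are at most $n-d$ and all degrees in~$B$ are at least $n-d$.
  Take a maximal packing of $(I,A)$-copies, say of size~$p$, and let $L$ be
  the graph of uncovered edges. Each copy uses at least three edges between
  $A$ and~$B$, so
  \begin{equation}\label{eq:three}
    3p\le e_G(A,B)-e_L(A,B)\le an\,.
  \end{equation}

  Suppose that $v\in A$ has $\deg_L(v,B)\ge(k-1)d+\eps n$. Each vertex of~$B$
  is non-adjacent in~$G$ to at most $d$ vertices, itself included. Choosing
  vertices one by one, we thus find at least $(\eps n)^k$ ordered $k$-cliques
  of~$G$ in $N_L(v)\cap B$. The packing has $O(n)$ edges
  by~\eqref{eq:three}, so all but $O(n^{k-1})$ of these cliques lie in~$L$.
  Since $L$ has no $(I,A)$-copy, Lemma~\ref{lem:embed} shows that there are
  at most $K<\eps a$ such vertices~$v$. Therefore
  \[
    e_L(A,B)\le a\big((k-1)d+2\eps n\big)\,,
    \qquad\text{while}\qquad e_G(A,B)\le a(n-d)\,.
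  \]
  By~\eqref{eq:three} and $\frac12\le\frac{k-1}{k}$, the packing and the
  uncovered edges between $A$ and~$B$ together cost
  \[
    \tfrac32p+e_L(A,B)
    \le\tfrac{k-1}{k}\,e_G(A,B)+\tfrac1k\,e_L(A,B)
    \le\big(\tfrac{k-1}{k}+\eps\big)an\,,
  \]
  as the terms containing~$d$ cancel. Taking the edges inside~$A$ singly and
  decomposing $L[B]$ optimally, we obtain
  \[
    \psi(n)\le\psi(n-a)+\big(\tfrac{k-1}{k}+\eps\big)an+a^2
  \]
  for all large~$n$. Summation gives
  $\psi(n)\le\big(\frac{k-1}{k}+\eps\big)\frac{n^2}{2}+O(n)$, and $\eps>0$
  was arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The deduction of stability from a packing bound in Step~1 follows the one
for cliques in~\cite{OP2}. From~\cite{ABP} we take the separate treatment of
the set~$X$ below, and the idea of charging at most $\ell-2$ edges to each
copy of~$H$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
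  Set
  \[
    \rho:=\frac1{2kh}\,,\qquad \beta:=\frac{\rho}{16\ell}\,,\qquad
    \eta:=\frac{\beta}{16\ell}\,,\qquad \gamma:=\frac{\eta^k}{4}\,.
  \]
  Take $J$ from Fact~\ref{fact:classes}(b), and let $K$ be given by
  Lemma~\ref{lem:embed} for $\eta^k/2$ and~$J$. Let $n$ be large and write
  $b:=\biex(n,H)$. Either $K=0$ or $b\ge n-1$, so $Kn\le2Kb$.

  Let $G=(V,E)$ have $n$ vertices and satisfy $\phi_H(G)\ge t(n)$. Fix a
  partition $V_1,\dots,V_k$ of~$V$ which minimises the number~$m$ of
  \emph{inner} edges, those with both ends in one class. Pairs of vertices
  from different classes are called \emph{crossing}. By minimality,
  \begin{equation}\label{eq:cut}
    \deg_G(v,V_i)\le\deg_G(v,V_j)
    \qquad\text{for all $i,j$ and all $v\in V_i$.}
  \end{equation}
  We shall prove that $m\le2\ell(k+2K)b$.

  \smallskip\noindent\textbf{Step 1: the partition.}
  Lemma~\ref{lem:cost} gives $\nu(G)=o(n^2)$. Deleting the $o(n^2)$ edges of
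  a largest packing leaves an $H$-free graph with
  $\phi_H(G)-\nu(G)\ge t(n)-o(n^2)$ edges. Theorem~\ref{thm:ES} therefore
  yields $m\le\gamma n^2$. The number of crossing pairs is
  \[
    \tfrac{k-1}{2k}n^2-\tfrac12\sum_i\big(|V_i|-\tfrac nk\big)^2
    \ge e(G)-m\ge t(n)-\gamma n^2\,,
  \]
  so $|V_i|\ge n/k-2\sqrt\gamma\,n\ge n/k-\eta n$ for every~$i$.

  \smallskip\noindent\textbf{Step 2: the packing.}
  Let $X$ be the set of vertices in at least $\beta n$ inner edges. Call a
  copy of~$H$ \emph{good} if at least two of its edges are crossing and
  avoid~$X$. Take a maximal packing of good copies, say of size~$p$. Let $P$
  and~$L$ be the graphs on~$V$ formed by the covered and the uncovered edges
  of~$G$, respectively.

  If $\mu$ crossing pairs are non-edges of~$G$, then
  \[
    t(n)\le\phi_H(G)\le e(G)-(\ell-1)p\le t(n)-\mu+m-(\ell-1)p\,,
  \]
  and hence
  \begin{equation}\label{eq:budget}
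    \mu+(\ell-1)p\le m\,.
  \end{equation}
  A \emph{hole} is a crossing pair which is not an edge of~$L$.
  By~\eqref{eq:budget} there are at most $\mu+\ell p\le2m$ holes. Let $Y$ be
  the set of vertices outside~$X$ which lie in at least $\rho n$ holes. Then
  \begin{equation}\label{eq:XY}
    |X|\le\frac{2m}{\beta n}\,,\qquad |Y|\le\frac{4m}{\rho n}\,,
    \qquad |X|+|Y|\le\frac{6\gamma n}{\beta}\le\eta n\,.
  \end{equation}

  \smallskip\noindent\textbf{Step 3: inner edges avoiding~$X$.}
  Put $W_i:=V_i\setminus(X\cup Y)$, so that
  $|W_i|\ge n/k-2\eta n>h\rho n+h$. We claim that $L[W_i]$ has at most $b$
  edges. Otherwise it contains some $F\in\cF_H$. (Any isolated vertices
  of~$F$ fit into~$W_i$, since $|W_i|\ge h$.) Assign the remaining $k-1$
  classes of the colouring defining~$F$ to the $k-1$ sets $W_j$ with
  $j\ne i$, and embed their vertices one at a time. Each new vertex has to
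  avoid the vertices already used and those forming a hole with one of them.
  This excludes at most $h+h\rho n$ choices, so we obtain a copy of~$H$
  in~$L$. It avoids~$X$, and it has at least two crossing edges because both
  classes of~$F$ send an edge to a third class. It is therefore good,
  contradicting maximality.

  Each vertex of~$Y$ lies in fewer than $\beta n$ inner edges. So if $p_1$ is
  the number of inner edges of~$P$ avoiding~$X$, then the number of inner
  edges of~$G$ avoiding~$X$ is at most
  \begin{equation}\label{eq:avoid}
    p_1+\beta n|Y|+kb\,.
  \end{equation}

  \smallskip\noindent\textbf{Step 4: inner edges meeting~$X$.}
  Obtain $L'$ from~$L$ by deleting the inner edges which avoid~$X$. Since
  $e(H-J)\ge2$, any $(J,X)$-copy in~$L'$ would be good, so there is none.
  Suppose that $v\in X$ has $\deg_L(v,V_j\setminus X)\ge\eta n$ for
  every~$j$. Choose one such neighbour in each class. At least
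  \[
    (\eta n)^k-2mn^{k-2}\ge\tfrac12\eta^kn^k
  \]
  of the resulting $k$-tuples contain no hole, and these are ordered
  $k$-cliques of~$L'$. By Lemma~\ref{lem:embed} there are at most $K$ such
  vertices~$v$.

  Every other vertex $v\in X$, say with $v\in V_i$, has
  $\deg_L(v,V_j\setminus X)<\eta n$ for some~$j$. By~\eqref{eq:cut}
  and~\eqref{eq:XY},
  \[
    \deg_G(v,V_i)\le\deg_G(v,V_j)\le2\eta n+\deg_P(v,V\setminus X)\,.
  \]
  Writing $p_2:=e_P(X,V\setminus X)$, we conclude that the number of inner
  edges of~$G$ meeting~$X$ is at most
  \begin{equation}\label{eq:meet}
    p_2+2\eta n|X|+Kn\,.
  \end{equation}

  \smallskip
  No edge is counted by both $p_1$ and~$p_2$, and each good copy has two
  edges counted by neither. With~\eqref{eq:budget} this gives
  $p_1+p_2\le(\ell-2)p\le(1-1/\ell)m$. Adding \eqref{eq:avoid}
  and~\eqref{eq:meet} and using~\eqref{eq:XY}, we obtain
  \[
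    m\le\Big(1-\frac1\ell+\frac{4\beta}{\rho}+\frac{4\eta}{\beta}\Big)m+kb+Kn
    \le\Big(1-\frac1{2\ell}\Big)m+(k+2K)b\,.
  \]
  Thus $m\le2\ell(k+2K)b$, as required.
\end{proof}

\end{document}
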